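\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pmax}{\psi^{max}}
\newcommand{\pmin}{\psi^{min}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Adams conjecture in every rank]{The Adams conjecture in every rank and extremal local Arthur parameters}
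\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a representation of Arthur type of a $p$-adic symplectic group. Hazeltine showed that the Adams conjecture for $\pi$ holds in the widest range for the parameter $\pmax(\pi)$ and in the narrowest range for $\pmin(\pi)$. His theorem, like the conjecture, concerns theta lifts to larger orthogonal groups. We treat the whole Witt tower. We read off the first occurrence of $\pi$ from $\pmin(\pi)$, prove that the first lift is always of Arthur type, and determine which lifts to smaller groups are of Arthur type. We also compute $\pmax$ of every lift of Arthur type. It differs from $\pmax(\pi)$ by exchanging one summand $S_a\otimes S_b$ with $S_{a-1}\otimes S_{b-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ and let $G=\Sp(W)$, where $W$ has dimension $n$ over $F$. Fix an additive character of $F$ and a Witt tower of even-dimensional quadratic spaces with discriminant character $\chi_V$. For an irreducible representation $\pi$ of $G$ and an odd integer $\alpha$ of either sign, we write $\theta_{-\alpha}(\pi)$ for the theta lift of $\pi$ to $\OO(V)$, where $V$ is the member of the tower of dimension $n+1+\alpha$. The lift is zero if there is no such $V$. Two towers have the character $\chi_V$. On them the lift first becomes nonzero at $\alpha^-(\pi)\leq\alpha^+(\pi)$, and the conservation relation (\cite{SZ15}) reads
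\begin{equation}\label{eqn conservation}
\alpha^-(\pi)+\alpha^+(\pi)=2.
\end{equation}
We call them the going down and going up towers and mark them by superscripts $-$ and $+$. If $\alpha^\pm(\pi)=1$, either may be taken as the going down tower.

We regard a local Arthur parameter $\psi$ as a representation of $W_F\times\SL_2(\mathbb{C})\times\SL_2(\mathbb{C})$ which is bounded on $W_F$. Its packet $\Pi_\psi$ is a finite set of unitary representations, which are said to be of Arthur type. Put $\Psi(\pi)=\{\psi \mid \pi\in\Pi_\psi\}$, and let $S_a$ be the irreducible representation of $\SL_2(\mathbb{C})$ of dimension $a$. For $\alpha>0$ and $\psi\in\Psi(\pi)$, Adams (\cite{Ada89}) predicted that a nonzero lift $\theta_{-\alpha}(\pi)$ belongs to the packet of
\[
\psi_\alpha=(\chi_V\otimes\psi)\oplus(1\otimes S_1\otimes S_\alpha).
\]
M{\oe}glin proved this for large $\alpha$ and found counterexamples for small $\alpha$ (\cite{Moe11}). Baki\'c and Hanzer then showed that there is a single threshold.

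\begin{thm}[\cite{BH22}]\label{thm BH}
For $\psi\in\Psi(\pi)$ there are odd integers $d^\pm(\pi,\psi)\geq1$ such that, for $\alpha>0$, we have $\theta^\pm_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}$ exactly when $\alpha\geq d^\pm(\pi,\psi)$. Moreover $d^+(\pi,\psi)=\alpha^+(\pi)$, and $d^-(\pi,\psi)<d^+(\pi,\psi)$ unless both equal $1$.
\end{thm}

Hazeltine, Liu and Lo ordered $\Psi(\pi)$ by means of raising operators and proved that it has a greatest element $\pmax(\pi)$ and a least element $\pmin(\pi)$ (\cite{HLL22}). Our starting point is the following result.

\begin{thm}[\cite{Haz24}]\label{thm Haz}
If $T$ is a raising operator and $\psi,T(\psi)\in\Psi(\pi)$, then $d^-(\pi,T(\psi))\leq d^-(\pi,\psi)$. Hence
\[
d^-(\pi,\pmax(\pi))\leq d^-(\pi,\psi)\leq d^-(\pi,\pmin(\pi)).
\]
\end{thm}

This theorem says nothing about $\alpha<0$. Both \cite{BH22} and \cite{Haz24} ask for a form of the Adams conjecture in that range, and \cite{BH22} also asks for a nonvanishing criterion which avoids $L$-parameters. Nor does the theorem say what becomes of the distinguished parameter $\pmax(\pi)$ under lifting. We settle these three problems. In the statements below $\pi$ is any representation of $G$ of Arthur type. There is no restriction on $\chi_V$, so $\OO(V)$ need not be quasi-split.

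The parameter $\pmin(\pi)$ is the worst choice in Theorem \ref{thm Haz}, but it controls the bottom of the tower. For $\alpha<0$, we say that $\psi_\alpha$ \emph{is defined} if $\psi$ contains $\chi_V\otimes S_1\otimes S_{|\alpha|}$. We then obtain $\psi_\alpha$ by deleting one copy of this summand and twisting by $\chi_V$. For $\alpha>0$ it is always defined.

\begin{thm}\label{thm first}
Let $\ell$ be the largest odd $b$ such that $\pmin(\pi)$ contains $\chi_V\otimes S_1\otimes S_b$, with $\ell=-1$ if there is none. Then
\[
\alpha^-(\pi)=-\ell,\qquad \alpha^+(\pi)=\ell+2.
\]
The first lift $\theta^-_{\ell}(\pi)$ lies in the packet of $\pmin(\pi)_{-\ell}$. In particular, it is unitary.
\end{thm}

Next, the threshold of Theorem \ref{thm Haz} governs lifts in both directions, and the predicted packets account for all unitary lifts.

\begin{thm}\label{thm all ranks}
Let $\alpha$ be any odd integer and put $\sigma=\theta^-_{-\alpha}(\pi)$.
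\begin{enumerate}
\item Suppose that $\psi\in\Psi(\pi)$ and that $\psi_\alpha$ is defined. Then $\sigma\neq0$, and $\sigma\in\Pi_{\psi_\alpha}$ if and only if $|\alpha|\geq d^-(\pi,\psi)$.
\item If $\sigma$ is nonzero and lies in none of these packets, then it is not unitary, and hence not of Arthur type.
\end{enumerate}
\end{thm}

Part (1) is of interest for $\alpha<0$, and Corollary \ref{cor explicit} turns that case into a test on one extended multi-segment. For $\alpha>0$, Part (2) implies the conjecture of \cite{Haz24} that $d^-(\pi,\pmax(\pi))$, when larger than $1$, is the point from which all lifts are of Arthur type.

Finally, we compute $\pmax$ of the lift. We set $S_0=0$.

\begin{thm}\label{thm hook}
Let $\alpha$ be any odd integer and suppose that $\sigma=\theta^\pm_{-\alpha}(\pi)$ is of Arthur type. Denote the two parameters $\chi_V\otimes\pmax(\pi)$ and $\pmax(\sigma)$ by $\psi'$ and $\psi''$, so that $\dim\psi'<\dim\psi''$. Then there are $a,b\geq1$ with $a+b-1=|\alpha|$ such that $\psi'$ is obtained from $\psi''$ by replacing one summand
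\[
1\otimes S_a\otimes S_b\qquad\text{with}\qquad 1\otimes S_{a-1}\otimes S_{b-1}.
\]
For $\alpha>0$, we have $a=1$, that is $\pmax(\sigma)=\pmax(\pi)_\alpha$, if and only if $\alpha=1$ or $\alpha>d^\pm(\pi,\pmax(\pi))$.
\end{thm}

The proof identifies the summand. The case $a=1$ is the formula of Adams. The cases $b=1,2$ appear in the description by Atobe and Gan of the lifts of tempered representations (\cite{AG17}). Theorem \ref{thm hook} shows that these are instances of one rule, valid for all representations of Arthur type.

We comment on related work and on the proofs. Intersections of packets for even orthogonal groups are studied in \cite{HLL26}, and the packets containing the first lift on the going up tower are studied in \cite{HKT26}. Versions of the Adams conjecture for ABV-packets and for metaplectic groups appear in \cite{Haz26} and \cite{Che26}. We do not treat metaplectic or unitary dual pairs.

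Our method compares the Langlands data of theta lifts (\cite{BH21}) with Atobe's construction of local Arthur packets (\cite{Ato22a}). As in \cite{CZ21}, a stable range lift moves every question to a symplectic group. The idea of altering a parameter by auxiliary theta lifts comes from \cite{BH22}. The summand $\chi_V\otimes S_1\otimes S_{2k+1}$ becomes a point $k$ which moves through a system of intervals. Theorem \ref{thm first} is proved by splitting such a point off an interval, and Theorem \ref{thm hook} by showing that at most one merge of the point with an interval restores maximality. We do not use the results of \cite{Haz24}; Theorem \ref{thm Haz} is recovered in Remark \ref{rmk Haz}.

The article is arranged as follows. In \S\ref{sec setup} we collect what we need about derivatives, theta lifts and packets. In \S\ref{sec nonvanishing} we recall Atobe's nonvanishing criterion and draw consequences from it. In \S\ref{sec proofs} we find the obstruction for a lift to be of Arthur type, prove the three theorems, and give examples.

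\section{Setup}\label{sec setup}

We fix an orthogonal Witt tower. The letter $\rho$ denotes an irreducible representation of a symplectic group or of an orthogonal group in this tower, and we call $\rho$ symplectic or orthogonal accordingly. Put $\chi=\chi_V$ in the first case and $\chi=1$ in the second. Passing from one side of the dual pair to the other twists all segments and parameters by $\chi_V$. We omit this twist from the notation.

\subsection{Representations}\label{sec words}

Write $\rho=L(\mathfrak m;\tau)$ for the Langlands subrepresentation attached to a multisegment $\mathfrak m$ with negative central exponents and a tempered representation $\tau$. For integers $y\leq x$, the segment $\Delta[y,x]=\{\chi|\cdot|^y,\dots,\chi|\cdot|^x\}$ has \emph{beginning} $y$ and \emph{end} $x$. Only such segments will be counted or altered. For $j\geq1$, let $n_j(\rho)$ be the number of segments of $\mathfrak m$ with end $-j$.

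List the segments of $\mathfrak m$ with end $-j$ or $-j-1$ by increasing beginning, putting those with end $-j$ first in case of a tie. Write a right bracket for each end $-j$ and a left bracket for each end $-j-1$. Call this word $w_j(\rho)$. After matched brackets are cancelled, there remain $e_j(\rho)$ right brackets followed by $u_j(\rho)$ left brackets. Thus
\begin{equation}\label{eqn count}
n_j(\rho)-n_{j+1}(\rho)=e_j(\rho)-u_j(\rho).
\end{equation}
Let $\Jac_x$ be the derivative with respect to $\chi|\cdot|^x$. The next statement is the bracket form of \cite[Propositions 3.3, 6.1]{AM23}. The same rule computes derivatives for general linear groups (\cite[Theorem 5.11]{LM16}).

\begin{thm}\label{thm derivative}
Let $\rho$ be symplectic and $j\geq1$. Then $e_j(\rho)$ is the largest $e$ with $\Jac_{-j}^e\rho\neq0$. The socle $f_j\rho$ of $\chi|\cdot|^{-j}\rtimes\rho$ is irreducible. It is obtained by extending the segment of the first unmatched left bracket so that it ends at $-j$, or by adding $\Delta[-j,-j]$ if $u_j(\rho)=0$. The map $f_j$ is a bijection onto the irreducible representations with $e_j>0$. If $e_j(\rho)=0$, then $\Jac_{-j}f_j\rho=\rho$.
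\end{thm}

For $0\leq k\leq M$, let $\rho\langle k,M\rangle$ be obtained by adding the segments $\Delta[-j,-j]$, $k<j\leq M$, to $\mathfrak m$. We use the following observation constantly. If $k<M$, this operation inserts an adjacent matched pair into $w_j$ for $k<j<M$, appends a right bracket to $w_M$, and leaves $w_j$ alone for $j>M$. Hence, for $j>k$ with $j\neq M$, it preserves $e_j$ and $u_j$ and commutes with $f_j$.

\subsection{Theta correspondence}

Lifts from the orthogonal side are indexed in the same way, so that $\theta_\alpha\theta_{-\alpha}(\rho)=\rho$ when $\theta_{-\alpha}(\rho)\neq0$. For $k\geq0$ we put
\[
t_k\rho=\theta_{-(2k+1)}(\rho).
\]
We need these consequences of the explicit description of theta lifts in \cite{AG17} and \cite[\S4 and Theorem 6.1]{BH21}.

\begin{thm}\label{thm Ldata}
Let $\rho=L(\mathfrak m;\tau)$.
\begin{enumerate}
\item We have $t_0\rho\neq0$ if and only if $t_0\tau\neq0$, and then $t_0\rho=L(\mathfrak m;t_0\tau)$.
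\item If $t_k\rho\neq0$ and $M\geq k$, then $t_M\rho=(t_k\rho)\langle k,M\rangle$.
\item If $k\geq1$ and $t_k\rho\neq0=t_{k-1}\rho$, then $\rho$ and $t_k\rho$ have the same segments with end at most $-k$.
\item A nonzero theta lift does not change the part of the $L$-parameter which is not of good parity.
\end{enumerate}
\end{thm}

We say that $\rho$ is \emph{down} if $t_0\rho\neq0$. Every nonzero $t_k\rho$ is down. If $\rho$ is orthogonal, at least one of $\rho$ and $\rho\otimes\det$ is down, by the conservation relation. By (1) and (2), the operators $t_k$ commute on down representations.

For symplectic $\pi$, put $I_k(\pi)=(\chi\circ\det_{\GL_{2k+1}})\rtimes\pi$. The top quotient of Kudla's filtration (\cite{Kud86}) gives a nonzero map from the big theta lift of $t_k\pi$ to $I_k(\pi)$. Therefore
\begin{equation}\label{eqn Kudla}
t_k\pi\neq0\quad\Longrightarrow\quad t_k^2\pi\text{ is a subquotient of }I_k(\pi).
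\end{equation}

\subsection{Local Arthur packets}\label{sec packets}

We record a summand $\chi\otimes S_a\otimes S_b$ of $\psi$ with $a\equiv b \bmod 2$ by the interval of integers
\[
[C,A],\qquad C=\frac{b-a}{2},\quad A=\frac{a+b}{2}-1.
\]
Thus $\chi\otimes S_1\otimes S_{2k+1}$ is the \emph{point} $[k]=[k,k]$, and we write $\psi+[k]$ for $\psi_{2k+1}$. For $j\geq1$, let $m_j(\psi)$ be the number of intervals of $\psi$ with $C=j$.

For orthogonal groups we use M{\oe}glin's packets. They are stable under twisting by $\det$, and they agree with Arthur's in the quasi-split case (\cite{Art13,Xu17}). They enter our arguments through the following result.

\begin{thm}[{\cite{Moe11}, see also \cite[\S\S1.2, 1.3]{CZ21}}]\label{thm stable}
Let $\rho$ be a representation of $\OO(V)$ and let $M$ be large compared with $\dim V$. Then $\rho\in\Pi_\psi$ if and only if $t_M\rho\in\Pi_{\psi+[M]}$.
\end{thm}

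By \cite[Proposition 8.3]{Xu17},
\begin{equation}\label{eqn Xu}
\rho\in\Pi_\psi\quad\Longrightarrow\quad e_j(\rho)\leq m_j(\psi)\ \text{ for all }j\geq1.
\end{equation}
The orthogonal case follows from the symplectic one by applying $t_M$ to a down twist of $\rho$. For any $\rho$ and $\psi$ and any $k\geq0$, define
\[
\delta_k(\rho)=\sum_{j>k}u_j(\rho),\qquad \delta_k(\rho,\psi)=\sum_{j>k}m_j(\psi)-n_{k+1}(\rho).
\]
Summing \eqref{eqn count} gives
\begin{equation}\label{eqn defect}
\delta_k(\rho,\psi)=\sum_{j>k}\bigl(m_j(\psi)-e_j(\rho)\bigr)+\delta_k(\rho).
\end{equation}
Suppose that $\rho\in\Pi_\psi$. Then all terms are nonnegative, so $\delta_k(\rho,\psi)=0$ means that $m_j(\psi)=e_j(\rho)$ and $u_j(\rho)=0$ for all $j>k$.

If $\rho$ is orthogonal and $M\gg0$, every parameter of $t_M\rho$ contains $[M]$. Indeed $e_M(t_M\rho)=1$, so there is an interval with $C=M$, and the infinitesimal character forces $A\leq M$. We obtain the known equality (compare \cite{HKT26})
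\begin{equation}\label{eqn Psi stable}
\Psi(t_M\rho)=\{\psi+[M]\mid\psi\in\Psi(\rho)\}.
\end{equation}

\subsection{Raising operators}

The raising operators of \cite{HLL22} are $ui^{-1}$, $dual\circ ui\circ dual$ and $dual_k^-$. The last one does not affect our intervals. The operator $dual\circ ui\circ dual$ replaces two intervals $[C,A],[C',A']$ with $C<C'\leq A+1\leq A'$ by their union and intersection. It applies when no interval has both endpoints strictly between the corresponding endpoints of these two. It is of type $3'$ if the intersection is empty, and the intersection is then discarded. An operator $ui^{-1}$ which is not of type $3'$ is also of this form (\cite[Corollary 5.6]{HLL22}). One of type $3'$ replaces $[C,A]$ by $[-j,A]$ and $[C,j-1]$, where $|C|<j\leq A$.

No raising operator increases any $m_j$ with $j\geq1$. Hence
\begin{equation}\label{eqn m monotone}
m_j(\pmax(\pi))\leq m_j(\psi)\leq m_j(\pmin(\pi))\qquad\text{for }\psi\in\Psi(\pi).
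\end{equation}
Raising operators never involve the isolated point $[M]$ in \eqref{eqn Psi stable}. So for orthogonal $\rho$ of Arthur type, $\Psi(\rho)$ also has a greatest element, characterized by $\pmax(t_M\rho)=\pmax(\rho)+[M]$.

\section{Atobe's nonvanishing criterion}\label{sec nonvanishing}

All representations in this section are symplectic, except in \eqref{eqn max full}.

\subsection{Extended multi-segments}

A \emph{row} is a pair $x=([C_x,A_x],\mu_x)$ of an interval and an integer \emph{value}. We put $a_x=A_x-C_x+1$ and $b_x=A_x+C_x+1$, and we require $a_x,b_x\geq0$ and $\mu_x\equiv a_x\bmod2$. The row is \emph{genuine} if $a_x,b_x\geq1$. We write $[k]^\nu$ for $([k],\nu)$, where $\nu=\pm1$. Set
\[
\dist(x,y)=|A_x-A_y|+|C_x-C_y|,
\]
and write $x\prec y$ if $C_x<C_y$ and $A_x<A_y$. Incomparable rows are \emph{nested}: one interval contains the other. A sequence of rows is \emph{admissible} if its order refines $\prec$, and \emph{standard} if $C$ is nondecreasing. Expressions such as $-\UU$ and $2\epsilon-\UU$ act on all the values of a sequence $\UU$.

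To \emph{exchange} two adjacent rows, we keep the value $\mu_x$ of the one with smaller $a$ and replace the value $\mu_y$ of the other by $2\mu_x-\mu_y$. Ties in $a$ are broken by a fixed labelling of the rows. Exchanges are involutions which preserve $|\mu_x-\mu_y|$. They satisfy the braid relations, because
\[
2\mu_1-(2\mu_2-\mu_3)=2(2\mu_1-\mu_2)-(2\mu_1-\mu_3).
\]
So every reordering of a sequence carries well-defined values. A sequence is \emph{consistent} if $|\mu_x|\leq a_x$ for all rows and
\begin{equation}\label{eqn N}
|\mu_x-\mu_y|\leq\dist(x,y)
\end{equation}
whenever $x,y$ are adjacent in some admissible order. The bound $|\mu_x|\leq a_x$ then holds in every admissible order. Also, adjacent rows with equal intervals then have equal values, so the labelling is immaterial. The two sides of \eqref{eqn N} have the same parity. A pair $x\prec y$ is \emph{tight} if, in some admissible order, the rows are adjacent and equality holds. This forces $C_y\leq A_x+1$.

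We use Atobe's extended multi-segments for the dual parameter $\widehat\psi$, in which the two copies of $\SL_2(\mathbb C)$ are interchanged. Their rows on the line of $\chi$ are triples $([A_i,C_i]_\chi,l_i,\eta_i)$. Following \cite{AM25}, we encode them by
\[
\mu_i=(-1)^{\sum_{j<i}(a_j-1)}\eta_i(a_i-2l_i).
\]
For a standard sequence $\EE$ of genuine rows, let $\varpi(\EE)$ be the Aubert dual of Atobe's representation $\pi(\EE)$, and let $\psi_\EE$ be the corresponding parameter. We put $\varpi(\EE)=0$ if some $|\mu_x|>a_x$, and we define $\varpi$ on admissible sequences by reordering. The data on the other cuspidal lines, and the factor which is not of good parity, are carried along unchanged and omitted from the notation. All our operations preserve Atobe's sign condition.

A final block of rows is \emph{far} if each of them has $C$ sufficiently large compared with all the rows before it.

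\begin{thm}\label{thm Atobe}
The following hold.
\begin{enumerate}
\item \textup{(\cite[Theorem 3.3]{Ato22a})} The packet $\Pi_\psi$ consists of the nonzero $\varpi(\EE)$ with $\psi_\EE=\psi$. Each occurs once, up to reordering.
\item \textup{(\cite[Theorems 3.6, 4.4]{Ato22a})} For standard $\EE$, we have $\varpi(\EE)\neq0$ if and only if $\EE$ is consistent and $|\mu_x|\leq b_x$ for all $x$.
\item \textup{(\cite[Theorem 6.2]{Ato22a})} Let $\widehat\EE$ be obtained from a standard $\EE$ by reversing the order and replacing each $C$ by $-C$. Up to a common sign of the values, $\varpi(\EE)=\pi(\widehat\EE)$.
\item \textup{(\cite[Theorem 1.4]{Ato23})} Suppose that $\varpi(\EE)\neq0$. A sequence of genuine rows defines the same representation if it is reached from $\EE$, through admissible sequences, by exchanges, the following moves, and their inverses.
\begin{itemize}
\item Replace a tight pair by its union and intersection, with suitable values. If $C_y=A_x+1$, then $(\mu_x,\mu_y)=(\nu a_x,-\nu a_y)$ for a sign $\nu$. In this case the pair \emph{merges} into the row $([C_x,A_y],\nu(a_x+a_y))$, and all later values change sign.
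\item Insert a \emph{phantom} $\Phi_j=([-j,j-1],0)$, $j\geq1$, in the first position, and change the signs of all other values.
\end{itemize}
\item \textup{(\cite[Theorem 4.4]{Ato22b})} Let $(\LL,\UU)$ be standard, with $C\leq k$ on $\LL$ and $C\geq k$ on $\UU$. If $\pi=\varpi(\LL,\UU)\neq0$, then
\[
I_k(\pi)=\bigoplus_{\nu=\pm1}\varpi(\LL,[k]^\nu,[k]^\nu,\UU).
\]
\item \textup{(The definition in \cite[\S3]{Ato22a})} Let $\EE$ be standard, let $x$ be a row with $C_x\geq0$, and suppose that the later rows are far. Let $\EE'$ be obtained by adding $1$ to $C_x$ and $A_x$. Then $\varpi(\EE)=\Jac_{-A_x-1}\circ\cdots\circ\Jac_{-C_x-1}\varpi(\EE')$.
\end{enumerate}
\end{thm}

If $\EE$ already contains a point $[k]$, that point determines the sign in (5). Thus
\begin{equation}\label{eqn irreducible}
I_k(\pi)\text{ is irreducible if some }\psi\in\Psi(\pi)\text{ contains }[k].
\end{equation}

\subsection{Reduction to one order}

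Let $x$ precede $y$ in a standard sequence. Suppose that each row $m$ between them is either \emph{small}, with $A_m\leq\min(A_x,A_y)$, or \emph{large}, with $A_m\geq\max(A_x,A_y)$. Move the large rows to the right of $y$, and then move $x$ past the small rows $m_1,\dots,m_p$. Now $x,y$ are adjacent in an admissible order. In terms of the original values, the left side of \eqref{eqn N} is
\begin{equation}\label{eqn alternating}
\bigl|\mu_x-2\mu_{m_1}+2\mu_{m_2}-\cdots+(-1)^p2\mu_{m_p}-(-1)^p\mu_y\bigr|.
\end{equation}
We call $x,y$ \emph{neighbors} if all the inequalities on the $A_m$ are strict. For other pairs we use \eqref{eqn alternating} only in consistent sequences. Compare the first part of the next lemma with the treatment of nonvanishing in \cite{AM25}.

\begin{lemma}\label{lemma neighbors}\leavevmode
\begin{enumerate}
\item A standard sequence with all $|\mu_x|\leq a_x$ is consistent if and only if \eqref{eqn alternating} is at most $\dist(x,y)$ for all neighbors $x,y$.
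\item Let $x\prec y$ in a consistent sequence. Then $|\mu_x-\mu_y|$ is the same in all admissible orders in which $x,y$ are adjacent. Suppose that the pair is tight and that $\dist(x,m)+\dist(m,y)=\dist(x,y)$. Then $(x,m)$ is tight if $x\prec m$, and $(m,y)$ is tight if $m\prec y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity in (1) is clear. For sufficiency, label the rows by their positions in the given order. Let $x<y$ be adjacent in some admissible order; we may assume that $x$ comes first there. We prove \eqref{eqn N} by induction on $(\dist(x,y),y-x)$, ordered lexicographically. Call a third row $m$ \emph{intermediate} if $\dist(x,m)+\dist(m,y)=\dist(x,y)$, and if either $x<m<y$ or its interval differs from those of $x$ and $y$. The induction hypothesis then applies to $\{x,m\}$ and $\{m,y\}$.

Suppose that an intermediate row precedes the pair, and let $m$ be the last one. No row $z$ between $m$ and the pair satisfies $m\prec z$. Indeed, if $x\prec y$, such a row would satisfy $x\prec z$. If $x,y$ are nested, then $x\not\prec z$ and $y\not\prec z$ force the interval of $z$ to lie strictly between theirs, so $z$ would be intermediate. We can therefore move $m$ up to the pair. It is nested with $x$. Exchanging it with $x$ gives it a value $\mu_m'\in\{\mu_m,2\mu_x-\mu_m\}$, and
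\[
|\mu_x-\mu_y|\leq|\mu_x-\mu_m|+|\mu'_m-\mu_y|\leq\dist(x,m)+\dist(m,y).
\]
An intermediate row after the pair is treated symmetrically.

If there is no intermediate row, then $x,y$ are neighbors. It remains to see that $|\mu_x-\mu_y|$ does not depend on the order. The admissible orders in which $x,y$ are adjacent are connected by exchanging $x$ with $y$, exchanging two other rows, and moving a row $m$ nested with both across the pair. If $m$ is larger than both or smaller than both, the last move reflects neither value or both values. Otherwise $x,y$ have different intervals and $m$ has the interval of one of them, say $x$. By induction $\mu_m=\mu_x$ when these are adjacent, so the move at most reflects $\mu_y$ about $\mu_x$. This proves (1).

For (2), a row nested with both $x$ and $y$ contains both or is contained in both, which gives the first claim. The argument of the second paragraph applies to the given row $m$, and tightness forces equality in the displayed inequalities.
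\end{proof}

\begin{cor}\label{cor insert}\leavevmode
\begin{enumerate}
\item If $(\LL,\UU)$, $(\LL,[k]^\nu)$ and $([k]^\nu,\UU)$ are standard and consistent, then so is the sequence obtained by inserting an even number of copies of $[k]^\nu$ between $\LL$ and $\UU$.
\item Let $(\LL,\UU)$ be consistent and let $z=([k,k-1],0)$ be an empty row. If $(\LL,z,-\UU)$ is admissible, then it is consistent, and each of its tight pairs is a tight pair of $(\LL,\UU)$.
\item If $\varpi(\EE)\neq0$, then $\EE$ remains consistent after any phantoms are inserted.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), neighbors $x\in\LL$ and $y\in\UU$ are also neighbors in $(\LL,\UU)$, and the inserted points contribute $0$ to \eqref{eqn alternating}. All other neighbors are two consecutive points or occur in one of the other two sequences.

In (2), an exchange with $z$ only changes a sign. Moreover $|\mu_x|\leq a_x\leq\dist(x,z)$, and the last inequality is strict if $x\prec z$ or $z\prec x$.

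For (3), the inequalities of Lemma \ref{lemma neighbors}(1) are the same for $\EE$ and $\widehat\EE$. Move a phantom to its standard position, where it still has value $0$. Under $\EE\mapsto\widehat\EE$ it becomes an empty row, so (2) applies.
\end{proof}

\subsection{Moving rows}

In the situation of Theorem \ref{thm Atobe}(6), any irreducible $\rho$ satisfies
\begin{equation}\label{eqn shift}
\rho=\varpi(\EE)\iff f_{C_x+1}\cdots f_{A_x+1}\rho=\varpi(\EE').
\end{equation}
The implication from right to left is Frobenius reciprocity. For the other, \eqref{eqn Xu} shows that $\varpi(\EE')$ has $e_{C_x+1}\leq1$, and $e_i=0$ for $C_x+1<i\leq A_x+1$. Undoing $f_i$ adds at most one right bracket to $w_{i+1}$ and does not change the later words. So each derivative in Theorem \ref{thm Atobe}(6) is applied to an irreducible representation with $e_i=1$, and it acts as $f_i^{-1}$.

Now let $(\LL,\UU)$ be standard, with $C\geq c\geq0$ on $\UU$. Move the rows of $\UU$ to far positions $\UU_\gg$, starting with the last. By \eqref{eqn shift} there is a product $P$ of operators $f_i$ with $i>c$, depending only on the intervals of $\UU$ and $\UU_\gg$, such that
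\begin{equation}\label{eqn far}
\rho=\varpi(\LL,\UU)\iff P\rho=\varpi(\LL,\UU_\gg).
\end{equation}

\begin{lemma}\label{lemma point}
Let $0\leq k\leq M$ and let $\EE=(\LL,\UU_1,[M]^\epsilon,\UU_2)$ be standard, with $C\leq k$ on $\LL$ and $C>k$ on $\UU_1$. Put
\[
\EE_k=(\LL,[k]^\epsilon,2\epsilon-\UU_1,\UU_2).
\]
Let $\rho$ be irreducible with $\delta_k(\rho,\psi_{\EE_k})=0$. Then $\rho=\varpi(\EE_k)$ if and only if $\rho\langle k,M\rangle=\varpi(\EE)$.
\end{lemma}

\begin{proof}
We have $\delta_j(\rho,\psi_{\EE_k})=\delta_j(\rho\langle k,M\rangle,\psi_\EE)$ for all $j\geq k$. Under either condition these numbers all vanish, by \eqref{eqn defect}. We may therefore move the point one step at a time, exchanging it at $[j]$ with the rows of $\UU_1$ having $C=j$. This reduces us to $M=k+1$ with $\UU_1$ empty. The operator $P$ for $\UU_2$ commutes with $\rho\mapsto\rho\langle k,k+1\rangle$ and preserves $n_{k+1}$, so we may assume that $\UU_2$ is far.

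If $\rho=\varpi(\EE_k)$, then $u_{k+1}(\rho)=0$. Hence $\rho\langle k,k+1\rangle=f_{k+1}\rho=\varpi(\EE)$. Conversely, suppose that $\rho\langle k,k+1\rangle=\varpi(\EE)$. This representation has $e_{k+1}=m_{k+1}(\psi_\EE)=1$, so it equals $f_{k+1}\rho'$ for some $\rho'$. Then $\rho'=\varpi(\EE_k)$ by \eqref{eqn shift}, and $n_{k+1}(\rho')=n_{k+1}(\rho)$. The first implication applied to $\rho'$ gives $\rho'=\rho$.
\end{proof}

The next proposition is close to the computations of highest derivatives in \cite[\S5]{Ato22a} and \cite{HLL22}.

\begin{prop}\label{prop full}
Let $\EE$ be standard with $\varpi(\EE)\neq0$, and let $j\geq1$. Let $\EE^\downarrow$ be obtained by subtracting $1$ from both endpoints of every row with $C\geq j$.
\begin{enumerate}
\item If $\EE$ has no tight pair, then $\varpi(\EE^\downarrow)\neq0$.
\item If $\varpi(\EE^\downarrow)\neq0$, then $e_j(\varpi(\EE))=m_j(\psi_\EE)$.
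\end{enumerate}
\end{prop}

\begin{proof}
(1) The lowered rows still have $b\geq a$. So we need only check neighbors $x,y$ of $\EE^\downarrow$ of which only $y$ was lowered. Their small and large rows are still small and large in $\EE$. Hence \eqref{eqn alternating} is at most the distance from $x$ to $y$ in $\EE$. If $x,y$ are nested in $\EE$, lowering does not change this distance. If $x\prec y$, the distance drops by $2$, which is harmless since the pair is not tight.

(2) Move the rows having $C>j$ in $\EE$ to the same far positions in $\EE$ and in $\EE^\downarrow$. Call the resulting representations $\rho$ and $\rho^\downarrow$. Only operators $f_i$ with $i\geq j+2$ are used for $\EE$, so $e_j(\rho)=e_j(\varpi(\EE))$. Next move the $m=m_j(\psi_\EE)$ rows having $C=j$ in $\EE$ to far positions below the previous ones. We obtain $P\rho=Q\rho^\downarrow$, where $f_j$ occurs $m$ times in $Q$ and does not occur in $P$. All indices in $P$ and $Q$ lie in an interval $Y=[j,L]$ below the rows moved first. By \eqref{eqn Xu}, $e_i(\rho^\downarrow)=0$ for $i\in Y$, and $e_i(\rho)=0$ for $i\in Y\setminus\{j\}$.

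Write $\rho=R\rho_0$, where $R$ is a product of operators $f_i$ with $i\in Y$, and $e_i(\rho_0)=0$ for $i\in Y$. Since $Y\cap-Y=\emptyset$, the geometric lemma applied to $PR\rho_0=Q\rho^\downarrow$ shows that the multisets of indices of $PR$ and of $Q$ contain each other. So $f_j$ occurs $m$ times in $R$. Thus $\rho\hookrightarrow L(\mathfrak n)\rtimes\rho_0$ for a multisegment $\mathfrak n$ supported on $-Y$ in which $-j$ occurs $m$ times. The smallest end in $\mathfrak n$ gives a nonzero derivative of $\rho$, so it is $-j$. Hence $\mathfrak n$ consists of $m$ segments with end $-j$, and $e_j(\rho)\geq m$. The reverse inequality is \eqref{eqn Xu}.
\end{proof}

\subsection{The maximal parameter}

Call a sequence \emph{reduced} if it has no tight pair, even after phantoms are inserted. No row is $\prec$ a phantom. So a phantom can only be the first member of a tight pair, and all other phantoms can be moved to the front. By Lemma \ref{lemma neighbors}(2), they do not affect tightness.

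\begin{lemma}\label{lemma reduced}
Let $\pi=\varpi(\EE)\neq0$. Then $\psi_\EE=\pmax(\pi)$ if and only if $\EE$ is reduced and no raising operator applies to the data on the other cuspidal lines.
\end{lemma}

\begin{proof}
Suppose that there is a tight pair $(x,y)$, and apply Theorem \ref{thm Atobe}(4) to it. If $x=\Phi_j$ and $C_y=j$, the new element of $\Psi(\pi)$ has smaller $m_j$. In all other cases it is the image of $\psi_\EE$ under a raising operator. By \eqref{eqn m monotone}, $\psi_\EE\neq\pmax(\pi)$ in either case.

In \cite{HLL22}, the raising operators are defined on $\widehat\EE$, and $\pmax(\pi)$ is the parameter of the unique extended multi-segment of $\pi$ to which none applies. On our line they come from tight pairs of $\EE$, except for $ui^{-1}$ of type $3'$. It remains to show that this operator also produces a tight pair.

Suppose then that a row $\hat y$ of $\widehat\EE$, with interval $[B,A]$, arises by merging $[B,j-1]$ and $[j,A]$. In that order its value is $\pm(A-B+1)$. Each row $[B',A']$ before it has $B'\leq B$ or $A'<j$, and each row after it has $B'\geq j$ or $A'\geq A$. A row satisfying both conditions contains $\hat y$, so its position does not affect the value of $\hat y$. Insert $\Phi_j$ into $\EE$. Choose a standard order in which the rows between $\Phi_j$ and $y$ are exactly those with $-j<C<-B$. Each of them is small or large. The expression \eqref{eqn alternating} for $(\Phi_j,y)$ is the absolute value obtained by moving $\hat y$ past the small rows in $\widehat\EE$. It therefore equals $A-B+1=\dist(\Phi_j,y)$, and the pair is tight.
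\end{proof}

Together with Proposition \ref{prop full} and \eqref{eqn defect}, this gives
\begin{equation}\label{eqn max full}
m_j(\pmax(\rho))=e_j(\rho),\qquad\delta_k(\rho,\pmax(\rho))=\delta_k(\rho)
\end{equation}
for every $\rho$ of Arthur type. The orthogonal case again follows by applying $t_M$ to a down twist.

\section{Obstructions and proofs of the main theorems}\label{sec proofs}

\subsection{Obstructions}

Suppose that $\rho'=t_k\rho\neq0$ and take $M\gg0$. We define a symplectic representation $\Sigma$ by
\begin{equation}\label{eqn Sigma}
\begin{array}{lll}
\Sigma=\rho', & \Sigma\langle k,M\rangle=t_M\rho & \text{if $\rho$ is orthogonal},\\[2pt]
\Sigma=t_M\rho', & \Sigma\langle k,M\rangle=t_M^2\rho & \text{if $\rho$ is symplectic}.
\end{array}
\end{equation}
The identities in the second column follow from Theorem \ref{thm Ldata}.

\begin{lemma}\label{lemma lift}
Let $\rho'=t_k\rho\neq0$ and let $\psi$ be a parameter for the group of $\rho$.
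\begin{enumerate}
\item If $\rho\in\Pi_\psi$, then $t_k^2\rho\in\Pi_{\psi+2[k]}$.
\item Suppose that $\delta_k(\rho',\psi+[k])=0$. If $\rho\in\Pi_\psi$, then $\rho'\in\Pi_{\psi+[k]}$. The converse holds if $\rho$ is orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
For symplectic $\rho$, (1) follows from \eqref{eqn Kudla} and Theorem \ref{thm Atobe}(5). For orthogonal $\rho$, Theorem \ref{thm Ldata} gives $t_Mt_k^2\rho=t_k^2t_M\rho$, and we use the symplectic case and Theorem \ref{thm stable}.

For (2), suppose that $\rho\in\Pi_\psi$. Then $\Sigma\langle k,M\rangle$ lies in the packet of $\psi+[M]$ or of $\psi+2[M]$, according to the case in \eqref{eqn Sigma}. Lower one point $[M]$ to $[k]$ by Lemma \ref{lemma point}, and use Theorem \ref{thm stable} in the second case. For the converse, raise $[k]$ to $[M]$ and use Theorem \ref{thm stable}.
\end{proof}

The obstructions are the unmatched left brackets.

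\begin{prop}\label{prop obstruction}
If $\rho$ is down, and both $\rho$ and $t_k\rho$ are of Arthur type, then $\delta_k(\rho)=0$.
\end{prop}

\begin{proof}
Fix $k$ and take a counterexample with $\delta_k(\rho)$ minimal. Let $N>k$ be maximal with $u_N(\rho)>0$. Then $\delta_N(\rho)=\delta_N(t_k\rho)=0$. By \eqref{eqn max full} and Lemma \ref{lemma lift}(2), both $t_N\rho$ and $t_kt_N\rho$ are of Arthur type. Since $\delta_k(t_N\rho)=\delta_k(\rho)-1$, minimality gives $\delta_k(\rho)=1$. By Lemma \ref{lemma lift}(1) we may replace $\rho$ by $t_k\rho$, so we assume that $\rho$ is symplectic.

Put $D=N-1$ and $m=e_N(\rho)$. Write $\rho=\varpi(\LL,\UU)$ using $\pmax(\rho)$, in a standard order with $C\leq D$ on $\LL$ and $C\geq N$ on $\UU$. There are $m$ rows with $C=N$, and we arrange them by increasing $A$. By \eqref{eqn Kudla} and Theorem \ref{thm Atobe}(5), there are signs $\nu,\nu'$ with
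\begin{align}
t_D^2\rho&=\varpi(\LL,[D]^\nu,[D]^\nu,\UU),\label{eqn two}\\
t_N^2t_D^2\rho&=\varpi(\LL,[D]^\nu,[D]^\nu,[N]^{\nu'},[N]^{\nu'},\UU).\label{eqn four}
\end{align}

{\bf Step 1.} We claim that $\nu'=-\nu$. Otherwise, lowering the rows with $C\geq N$ in \eqref{eqn four} gives $(\LL,\UU^\downarrow)$ with four copies of $[D]^\nu$ inserted. This is nonvanishing by Proposition \ref{prop full}(1) and Corollary \ref{cor insert}(1). Then Proposition \ref{prop full}(2) gives $e_N(t_N^2t_D^2\rho)=m+2$. But $u_N(\rho)=1$, so appending two right brackets to $w_N(\rho)$ gives $e_N=m+1$.

{\bf Step 2.} We claim that $([N]^\epsilon,\UU)$ is consistent for both signs $\epsilon$. A neighbor $y$ of the point with $C_y>N$ is at distance at least $a_y+1$, and there are no small rows between them. The only other possible neighbor is the first row $y$ of $\UU$, when $C_y=N$. For it we must show that $|\mu_y|<a_y$. The value $\nu a_y$ is excluded by \eqref{eqn four}. If $\mu_y=-\nu a_y$, then $y$ merges with $[D]^\nu$ in \eqref{eqn two}. This gives a parameter of $t_D^2\rho$ with $m_N=m-1$, contrary to \eqref{eqn Xu}.

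{\bf Step 3.} Merging the two middle points in \eqref{eqn four} gives
\[
t_N^2t_D^2\rho=\varpi\bigl(\LL,[D]^\nu,([D,N],2\nu),[N]^\nu,-\UU\bigr).
\]
For the representation and the parameter in \eqref{eqn four}, the number $\delta_k$ equals $\delta_k(\rho,\pmax(\rho))=1$. The merge lowers $m_N$ by one, so now it equals $0$. By Lemma \ref{lemma point} we may lower the point $[N]^\nu$ to $[k]^\nu$. After one more exchange if $k=D$, we find that
\[
\xi:=t_kt_Nt_D^2\rho=\varpi\bigl(\LL',([D,N],0),-\UU\bigr)
\]
in a standard order, for some $\LL'$. In $(\LL',([D,N],0),[N]^\epsilon)$ the only neighbor of the point is $([D,N],0)$. So this sequence is consistent for both signs $\epsilon$. By Step 2, Corollary \ref{cor insert}(1) and Theorem \ref{thm Atobe}(5), $I_N(\xi)$ has length two.

On the other hand, $t_D^2t_k\rho$ is of Arthur type by Lemma \ref{lemma lift}(1), and it has $\delta_N=0$. By \eqref{eqn max full} and Lemma \ref{lemma lift}(2), $\xi=t_N(t_D^2t_k\rho)$ has a parameter containing $[N]$. This contradicts \eqref{eqn irreducible}.
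\end{proof}

\begin{cor}\label{cor both}
Suppose that $\rho$ and $\rho'=t_k\rho$ are of Arthur type; we do not assume that $\rho$ is down. Then
\[
\delta_k(\rho',\pmax(\rho)+[k])=0\qquad\text{and}\qquad\rho'\in\Pi_{\pmax(\rho)+[k]}.
\]
Moreover $\Sigma\langle k,M\rangle=\varpi(\EE,[M]^\epsilon)$, where $\EE$ is reduced and the data on the other lines admit no raising operator. Here $\EE$ has the intervals of $\pmax(\rho)$ if $\rho$ is orthogonal, and those of $\pmax(\rho)+[M]$ if $\rho$ is symplectic.
\end{cor}

\begin{proof}
If $\rho$ is orthogonal, take the sequence belonging to $\pmax(t_M\rho)$. If $\rho$ is symplectic, append two points $[M]^\epsilon$ to the sequence belonging to $\pmax(\rho)$, using \eqref{eqn Kudla}. These points could be tight only with a phantom $\Phi_M$ of value $\pm2M$. This is impossible, as the value of that phantom is bounded independently of $M$. In both cases $(\EE,[M]^\epsilon)$ is reduced by Lemma \ref{lemma reduced}, and hence so is $\EE$.

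By Lemma \ref{lemma lift}(1), $t_k\rho'$ is of Arthur type. So $\delta_k(\rho')=0$ by Proposition \ref{prop obstruction}, and hence $\delta_k(\Sigma\langle k,M\rangle)=0$. By Proposition \ref{prop full} and \eqref{eqn defect}, $\delta_k$ vanishes for $\Sigma\langle k,M\rangle$ and the parameter of $(\EE,[M]^\epsilon)$. This number equals $\delta_k(\rho',\pmax(\rho)+[k])$. Now apply Lemma \ref{lemma lift}(2).
\end{proof}

\begin{lemma}\label{lemma threshold}
Let $\pi$ be symplectic and down, and let $\psi\in\Psi(\pi)$. Then $t_k\pi\in\Pi_{\psi+[k]}$ if and only if $\delta_k(\pi,\psi)=0$.
\end{lemma}

\begin{proof}
Sufficiency is Lemma \ref{lemma lift}(2). Conversely, suppose that $t_k\pi\in\Pi_{\psi+[k]}$. Let $P$ move the intervals of $\psi$ with $C>k$ to far positions, giving a parameter $\psi_\gg$. Then choose $M\gg0$. The operator $P$ commutes with $t_Mt_k$ by \S\ref{sec words}. So \eqref{eqn far} gives
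\[
P\pi\in\Pi_{\psi_\gg},\qquad t_Mt_kP\pi\in\Pi_{\psi_\gg+[k]+[M]}.
\]
By Theorem \ref{thm stable} and Proposition \ref{prop obstruction}, $\delta_k(P\pi)=0$. For a far interval $[C,A]$, the last operator used to move it is $f_C$, and the operators applied afterwards do not change $w_C$. Thus $e_j(P\pi)=m_j(\psi_\gg)$ for $j>k$. By \eqref{eqn defect}, $0=\delta_k(P\pi,\psi_\gg)=\delta_k(\pi,\psi)$.
\end{proof}

\begin{rmk}\label{rmk Haz}
Raising operators do not increase $\delta_k(\pi,\psi)$. So Lemma \ref{lemma threshold} implies Theorem \ref{thm Haz}.
\end{rmk}

\subsection{Proof of Theorem \ref{thm all ranks}}

We work on the going down tower and write $|\alpha|=2k+1$.

(1) We may assume that $\alpha<0$, so that $\psi$ contains $[k]$. Suppose that $\sigma=0$. By \eqref{eqn conservation}, $\theta^\pm_{-(2k+1)}(\pi)\neq0$ on both towers. By \eqref{eqn Kudla} and \eqref{eqn irreducible}, both of these representations lift to the irreducible representation $I_k(\pi)$. Then both first occurrences of $I_k(\pi)$ are negative, contrary to \eqref{eqn conservation}. Hence $\sigma\neq0$ and $\pi=t_k\sigma$.

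If $2k+1\geq d^-(\pi,\psi)$, then $\delta_k(\pi,\psi)=0$ by Lemma \ref{lemma threshold}. The converse in Lemma \ref{lemma lift}(2) gives $\sigma\in\Pi_{\psi_\alpha}$. If $\sigma\in\Pi_{\psi_\alpha}$, then $t_k\pi=t_k^2\sigma\in\Pi_{\psi+[k]}$ by Lemma \ref{lemma lift}(1), so $2k+1\geq d^-(\pi,\psi)$.

(2) Suppose that $\sigma$ is unitary. Let $\sigma'$ be a down twist of $\sigma$. The stable range lift $\xi=t_M\sigma'$ is unitary (\cite{Li89}). By \cite[Theorem 3.1]{AM25}, the good parity part $\xi_{gp}$ of a unitary representation is of Arthur type.

Take $\psi\in\Psi(\pi)$ and write $\psi=\psi_{np}\oplus\psi_{gp}\oplus\psi_{np}^\vee$, where $\psi_{gp}$ is the good parity part. Let $\tau_{np}$ be the representation of a general linear group attached to $\psi_{np}$. For every good parity parameter $\psi_0$, induction from $\tau_{np}$ takes the members of $\Pi_{\psi_0}$ irreducibly to the members of $\Pi_{\psi_{np}\oplus\psi_0\oplus\psi_{np}^\vee}$ (\cite[Proposition 8.11]{Xu17}). The Langlands data of such an irreducible induction are those of its factors combined. By Theorem \ref{thm Ldata}(4), we get $\xi=\tau_{np}\rtimes\xi_{gp}$, which is of Arthur type. So $\sigma$ is of Arthur type by \eqref{eqn Psi stable}.

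Now apply Corollary \ref{cor both}. If $\alpha>0$, it puts $\sigma$ in the packet of $\pmax(\pi)_\alpha$. If $\alpha<0$, it shows that $\psi'=\pmax(\sigma)+[k]$ lies in $\Psi(\pi)$, and then $\sigma\in\Pi_{\psi'_\alpha}$. \qed

\subsection{Proof of Theorem \ref{thm first}}\label{sec first}

\begin{defn}
A sequence is \emph{saturated at} $k\geq0$ if it has an admissible order $(\LL,r,\UU)$ such that $A<k$ on $\LL$, $A\geq k$ on $\UU$, $A_r=k$ and $|\mu_r|=a_r$.
\end{defn}

\begin{lemma}\label{lemma split}
Let $\pi=\varpi(\EE)\neq0$, with $\EE$ saturated at $k$. Suppose that $\psi_\EE$ does not contain $[k]$. Then $k\geq1$, and there is $\psi\in\Psi(\pi)$ containing $[k]$ with $m_k(\psi)=m_k(\psi_\EE)+1$ and $m_j(\psi)=m_j(\psi_\EE)$ for $j>k$.
\end{lemma}

\begin{proof}
Write $r=([C,k],\nu a_r)$, where $-k\leq C<k$. The admissible sequence
\[
\bigl(\LL,([C,k-1],\nu(a_r-1)),[k]^{-\nu},-\UU\bigr)
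\]
merges to $\EE$. If $C>-k$, its rows are genuine and Theorem \ref{thm Atobe}(4) applies.

Let $C=-k$. We show that the first new row has value $0$ when moved to the front, so that it is a phantom and can be deleted. All rows of $\LL$ lie inside $[-k,k-1]$. Moving a row containing this interval to the left past $\LL$ applies a fixed isometry $g$ of $\mathbb Z$ to its value. The value of $r$ at the front is also its value in a standard order, so $|g(\nu(2k+1))|=1$ by Theorem \ref{thm Atobe}(2). Corollary \ref{cor insert}(3), applied to $\Phi_k$, gives $|g^{-1}(0)|\leq2k$. Hence $g^{-1}(0)=2k\nu$, as required.
\end{proof}

We turn to the theorem. If $\ell>0$, then $\alpha^-(\pi)\leq-\ell$ by Theorem \ref{thm all ranks}(1). So if $\alpha^-(\pi)=1$, then $\ell=-1$, and the assertion follows from Theorem \ref{thm BH}. Assume that $\alpha^-(\pi)=-(2K+1)$ with $K\geq0$, and put $N=K+1$. We claim that
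\begin{equation}\label{eqn saturated}
\text{every $\EE$ with $\varpi(\EE)=\pi$ is saturated at $K$.}
\end{equation}

For this claim we use the going up tower, where $t_N\pi$ is the first lift. Write $\EE=(\LL,\UU)$ in a standard order, with $C\leq K$ on $\LL$ and $C\geq N$ on $\UU$. For some sign $\nu$,
\[
t_N^2\pi=\varpi(\LL,[N]^\nu,[N]^\nu,\UU).
\]
By Theorem \ref{thm Ldata}, the segments of $t_N^2\pi$ with end at most $-N$ are those of $\pi$ together with $\Delta[-N,-N]$. This remains true after we apply the operator $P$ which moves $\UU$ far. Since $e_N(P\pi)=0$ by \eqref{eqn Xu}, we get $e_N(Pt_N^2\pi)\leq1$. If $(\LL,[K]^\nu)$ were consistent, Corollary \ref{cor insert}(1) and Proposition \ref{prop full}(2) would give $e_N(Pt_N^2\pi)=2$. So some neighbor $r$ of the point in $(\LL,[K]^\nu)$ violates \eqref{eqn N}.

If $A_r<K$, the distance is at least $a_r+1$ and no violation is possible. If $A_r>K$, the same violation would occur in $(\LL,[N]^\nu)$. Thus $A_r=K$, the distance is $a_r-1$, and $r$ has value $-\nu a_r$ once it is adjacent to the point. In that order, the rows after $r$ have $A\geq K$. The rows before $r$ with $A\geq K$ contain $r$, so they can be moved past it without changing its value. This proves \eqref{eqn saturated}.

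Apply this to the sequence belonging to $\pmin(\pi)$. By Lemma \ref{lemma split} and \eqref{eqn m monotone}, $\pmin(\pi)$ must contain $[K]$. Hence $\ell=2K+1$, and $\alpha^+(\pi)=\ell+2$ by \eqref{eqn conservation}. Finally, $d^-(\pi,\pmin(\pi))\leq\ell$ by Theorem \ref{thm BH}. So Theorem \ref{thm all ranks}(1) places $\theta_\ell^-(\pi)$ in the stated packet. \qed

\subsection{Proof of Theorem \ref{thm hook}}\label{sec hook}

The main point is the following combinatorial lemma.

\begin{lemma}\label{lemma hook}
Let $h=k-C\geq0$, $r=([C,k-1],h)$ and $r^+=([C,k],h+1)$. Suppose that $A<k$ on $\LL$, that $A\geq k$ on $\UU$, and that
\[
\FF=(\LL,r,\UU),\qquad\FF^+=(\LL,r^+,\UU+2)
\]
are admissible and consistent. Assume that $\FF$ has no tight pair. Assume also that no row $x$ with $A_x=k-1$ and $C_x<C$ has value $a_x$ when moved to the end of $(\LL,r)$. Then $\FF^+$ has no tight pair.
\end{lemma}

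\begin{proof}
Reordering within $\LL$ or within $\UU$ preserves the form of both sequences. The symbols $\mu$ below denote values in $\FF$. Consistency of $\FF^+$ gives $\mu_y+2\leq a_y$ on $\UU$. We also note that
\begin{equation}\label{eqn sizes}
x\prec y\quad\Longrightarrow\quad a_y-a_x<\dist(x,y).
\end{equation}

Suppose that $(x,y)$ is tight in $\FF^+$. If both rows lay in $\LL$, or both in $\UU$, they could be made adjacent there and would be tight in $\FF$. So this is not the case. If $x\in\LL$, reorder $\LL$ so that only rows $m\succ x$ follow $x$, and call these \emph{inner}. If $y\in\UU$, reorder $\UU$ so that only rows $m\prec y$ precede $y$, and call these \emph{outer}.

No row satisfies $x\prec m\prec y$. So inner rows have $C_m\geq C_y$ and lie inside $y$. An outer row with $C_m>C_x$ would force $x=r^+$ and $A_m=k$. Then $(m,y)$ would be a tight pair in $\UU$ by Lemma \ref{lemma neighbors}(2). So outer rows have $C_m\leq C_x$, and they contain $x$ and all inner rows.

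{\bf Case 1.} Suppose that $y=r^+$. The inner rows lie inside $r$. After $r$ and $r^+$ are moved past them, their values still differ by $1$. Since $\dist(x,r^+)=\dist(x,r)+1$, equality holds in \eqref{eqn N} for $x$ and $r$. As $\FF$ has no tight pair, $A_x=k-1$, and there are no inner rows. From $|h+1-\mu_x|=|h-\mu_x|+1$ we get $h-\mu_x=a_x-h$. Exchanging $x$ and $r$ then gives $x$ the value $a_x$, contrary to the hypothesis.

{\bf Case 2.} Suppose that $x=r^+$. Moving $r$ or $r^+$ past the outer rows does not change its value. By \eqref{eqn sizes}, tightness means that $(h+1)-(\mu_y+2)=\dist(r^+,y)$. Then $h-\mu_y=\dist(r,y)$, so $(r,y)$ is tight in $\FF$, a contradiction.

{\bf Case 3.} Suppose that $x\in\LL$ and $y\in\UU$. If $C_x<C<C_y$, then $(x,r^+)$ is tight by Lemma \ref{lemma neighbors}(2), and Case 1 applies.

If $C\geq C_y$, move the outer rows to the left of $x$, which changes no other value. Then move $y$ to the left past $r^+$. Its value becomes $2(h+1)-(\mu_y+2)=2h-\mu_y$, exactly as in $\FF$. After it passes the inner rows, we see that $(x,y)$ is tight in $\FF$, a contradiction.

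If $C\leq C_x$, move the inner rows to the right of $y$. This applies one isometry $g$ of $\mathbb Z$ to all the values they pass. Put $v=g^{-1}(\mu_x)$. Now $x$ is adjacent to $r$ and lies inside it. So $h-v\leq h-a_x$, that is $v\geq a_x$. Next move $x$ up to $y$, which changes neither of their values. Consistency of $\FF$ gives $v-(\mu_y+2)\leq\dist(x,y)-2$. By \eqref{eqn sizes}, $(\mu_y+2)-v\leq a_y-a_x<\dist(x,y)$. So $(x,y)$ is not tight in $\FF^+$.
\end{proof}

We now prove the theorem. Write $|\alpha|=2k+1$ and $\{\pi,\sigma\}=\{\rho,\rho'\}$ with $\rho'=t_k\rho$. Take $\Sigma$ and $(\EE,[M]^\epsilon)$ from Corollary \ref{cor both}. Insert two copies of each of $\Phi_1,\dots,\Phi_M$ into $\EE$. Order the result as $(\LL_0,\UU_0)$, with $A<k$ on $\LL_0$ and $A\geq k$ on $\UU_0$. It is consistent and has no tight pair. Lower the point by Lemma \ref{lemma point}, and then exchange it with the rows containing $k$. This shows that
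\begin{equation}\label{eqn lowered}
(\LL_0,[k]^\epsilon,2\epsilon-\UU_0)
\end{equation}
is a sequence for $\Sigma$ with phantoms inserted.

Consider the rows $x$ with $A_x=k-1$ which have value $-\epsilon a_x$ when moved to the end of $\LL_0$. Phantoms are allowed.

If there is such a row, let $r$ be a longest one and write $\LL_0=(\LL,r)$. Then $r$ merges with the point in \eqref{eqn lowered}. After all values are multiplied by $-\epsilon$, the sequence $(\LL,r,\UU_0)$ and the merged sequence have the forms $\FF$ and $\FF^+$ of Lemma \ref{lemma hook}.

If there is none, let $r=([k,k-1],0)$. After all values are multiplied by $\epsilon$, the sequences $(\LL_0,r,-\UU_0)$ and \eqref{eqn lowered} have the forms $\FF$ and $\FF^+$. Here $\FF$ is consistent and has no tight pair by Corollary \ref{cor insert}(2).

In both cases the last hypothesis of Lemma \ref{lemma hook} holds by the choice of $r$. The phantoms remaining in $\FF^+$ still have value $0$ at the front. This is clear for those before $r^+$. For those after $r^+$, it follows from $2(h+1)-(\mu+2)=2h-\mu$. Deleting them and restoring the common sign gives a sequence $\EE^+$ of genuine rows, and $\varpi(\EE^+)=\Sigma$ by Theorem \ref{thm Atobe}(4). So $\FF^+$ is consistent by Corollary \ref{cor insert}(3), and it has no tight pair by Lemma \ref{lemma hook}. It still contains each of $\Phi_1,\dots,\Phi_M$, and longer phantoms are nested with every row. Hence $\EE^+$ is reduced, and $\psi_{\EE^+}=\pmax(\Sigma)$ by Lemma \ref{lemma reduced}.

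Thus $\pmax(\rho')$ arises from $\pmax(\rho)$ by replacing $r$ with $r^+$. The row $r^+$ stands for $\chi\otimes S_a\otimes S_b$ with
\[
a=k-C+1,\qquad b=k+C+1,
\]
and $r$ stands for $\chi\otimes S_{a-1}\otimes S_{b-1}$. This proves the first assertion.

Finally let $\alpha>0$. If $k=0$, then $a=1$. Let $k\geq1$. We have $a=1$ exactly when $m_k$ increases, which by \eqref{eqn max full} means that $e_k(\sigma)=e_k(\pi)+1$.

On the going down tower, $w_k(\sigma)$ is $w_k(\pi)$ with a right bracket appended. So the condition is $u_k(\pi)=0$. Since $\delta_k(\pi)=0$, this is equivalent to $\delta_{k-1}(\pi)=0$. By Lemma \ref{lemma threshold} and \eqref{eqn max full}, that means $\alpha>d^-(\pi,\pmax(\pi))$.

On the going up tower, $w_k(\sigma)=w_k(\pi)$ if $\alpha=\alpha^+(\pi)$, by Theorem \ref{thm Ldata}(3). If $\alpha>\alpha^+(\pi)$, a right bracket is appended, and $u_k(\pi)=0$ because $d^-(\pi,\pmax(\pi))<\alpha$. Since $d^+(\pi,\pmax(\pi))=\alpha^+(\pi)$, the proof is complete. \qed

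\medskip

The proofs give a direct test for the lifts to smaller groups.

\begin{cor}\label{cor explicit}
Let $\pi=\varpi(\EE)\neq0$ and $k\geq0$.
\begin{enumerate}
\item We have $\theta^-_{2k+1}(\pi)\neq0$ if and only if $\EE$ is saturated at some $j\geq k$.
\item Suppose that $\psi_\EE=\pmax(\pi)$. Then $\theta^-_{2k+1}(\pi)$ is nonzero and of Arthur type if and only if $\EE$ is saturated at $k$ and $2k+1\geq d^-(\pi,\pmax(\pi))$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{eqn saturated}, Lemma \ref{lemma split} and Theorem \ref{thm all ranks}(1). If the conditions in (2) hold, Lemmas \ref{lemma threshold} and \ref{lemma split} give $\psi\in\Psi(\pi)$ containing $[k]$ with $\delta_k(\pi,\psi)=0$, and Theorem \ref{thm all ranks}(1) applies. Conversely, suppose that the lift is of Arthur type. Then $\delta_k(\pi)=0$ by Corollary \ref{cor both}, which gives the inequality. In the proof above we have $\Sigma=\pi$, so $\EE$ is a reordering of $\EE^+$. The row $r^+$ shows that it is saturated at $k$.
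\end{proof}

We close with two examples. In both, $\chi_V$ is trivial and we omit the trivial representation of $W_F$.

\begin{exmp}
Let $\pi=L(\Delta[-3,-3];\pi_0)$, where $\pi_0$ is supercuspidal with $L$-parameter $S_1+S_3+S_5$. This representation of $\Sp_{10}(F)$ is considered in \cite{BH22} and \cite{Haz24}. It has three parameters:
\begin{align*}
\pmin(\pi)&=S_1\otimes S_7+S_1\otimes S_3+S_1\otimes S_1,\\
\psi&=S_1\otimes S_7+S_2\otimes S_2,\\
\pmax(\pi)&=S_1\otimes S_7+S_3\otimes S_1+S_1\otimes S_1.
\end{align*}
The only unmatched left bracket is in $w_2$, and $d^-=5$ for all three. Theorem \ref{thm first} gives $\alpha^-(\pi)=-7$. By Theorem \ref{thm all ranks}, the nonzero lift $\theta^-_{-\alpha}(\pi)$ is unitary exactly for $\alpha=-7$ and $\alpha\geq5$. To obtain $\pmax$ of the lift, we remove $S_1\otimes S_7$ for $\alpha=-7$, add $S_5\otimes S_1$ for $\alpha=5$, and add $S_1\otimes S_\alpha$ for $\alpha\geq7$.
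\end{exmp}

\begin{exmp}
Let $\pi$ be the trivial representation of $G$, with $n\geq2$. Its only parameter is $S_1\otimes S_{n+1}$, so $\ell=n+1$. Among its nonzero lifts with $\alpha<0$, only the lift to the zero space is unitary. On the going up tower the first lift $\sigma$ occurs at $\alpha=n+3$. The Adams conjecture places it in the packet of $S_1\otimes S_{n+1}+S_1\otimes S_{n+3}$. The two points merge, and Theorem \ref{thm hook} gives $\pmax(\sigma)=S_2\otimes S_{n+2}$.
\end{exmp}

\end{document}
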